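\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thm-restate}
\usepackage[hidelinks,hypertexnames=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}{Construction}
\newcommand{\eps}{\varepsilon}

\title{Shadow degrees and exact positive co-degree thresholds for loose Hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textit{minimum positive co-degree} $\delta_{r-1}^+(H)$ of an $r$-graph $H$ is the smallest nonzero co-degree of a set of $r-1$ vertices. Halfpap and Magnan proved that a $3$-graph of large even order $n$ with no isolated vertices has a loose Hamiltonian cycle if $\delta_2^+(H)\ge(\frac12+\eps)n$. We show that $\delta_2^+(H)\ge(\frac14+\eps)n$ suffices whenever each vertex has at least $\frac n2$ neighbors, apart from two explicit obstructions which occur only for $n\equiv2\pmod4$. It follows that, for large $n$, the exact positive co-degree threshold is $\frac n2-1$ if $4\mid n$ and $\frac n2$ if $n\equiv 2\pmod 4$. We also prove a stability theorem, and a version for every uniformity which contains both the asymptotic co-degree threshold and the exact positive co-degree threshold for loose Hamiltonian cycles.
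\end{abstract}

\section{Introduction}

An \textit{$r$-graph} $H$ consists of a vertex set $V(H)$ and a family $E(H)$ of $r$-element subsets of $V(H)$, called \textit{edges}. The \textit{co-degree} of an $(r-1)$-set is the number of edges containing it, and $\delta_{r-1}(H)$ denotes the smallest co-degree in $H$. A single pair of vertices lying in no edge forces $\delta_{r-1}(H)=0$ when $r\ge3$. The following variant, introduced by Balogh, Lemons, and Palmer~\cite{BLP}, does not have this drawback.

\begin{defn}
The \textit{minimum positive co-degree} $\delta_{r-1}^+(H)$ of a non-empty $r$-graph $H$ is the minimum co-degree among those $(r-1)$-sets which lie in an edge.
\end{defn}

Dirac~\cite{Dirac} proved that a graph on $n\ge3$ vertices with minimum degree at least $\frac n2$ is Hamiltonian. We study analogs of his theorem for the following type of cycle.

\begin{defn}
An $r$-uniform \textit{loose cycle} has cyclically ordered vertices $v_1,\dots,v_{k(r-1)}$ and the $k$ edges $\{v_{j(r-1)+1},\dots,v_{j(r-1)+r}\}$, $0\le j<k$. A loose cycle in $H$ is \textit{Hamiltonian} if it contains every vertex of $H$.
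\end{defn}

The asymptotic co-degree threshold was found by K\"uhn and Osthus~\cite{KO} for $r=3$, and in general by Keevash, K\"uhn, Mycroft, and Osthus~\cite{KKMO} and by H\`an and Schacht~\cite{HS}. Czygrinow and Molla~\cite{CM} obtained the exact threshold for $r=3$.

\begin{thm}[\cite{HS,KKMO,KO}]\label{codegree}
Let $r\ge3$ and $\eps>0$, and let $n$ be large and divisible by $r-1$. Every $n$-vertex $r$-graph with $\delta_{r-1}(H)\ge\big(\frac1{2(r-1)}+\eps\big)n$ has a loose Hamiltonian cycle.
\end{thm}

For positive co-degree, the threshold for $3$-graphs is twice as large.

\begin{thm}[Halfpap--Magnan~\cite{HM}]\label{HMthm}
Let $\eps>0$, and let $n$ be large and even. Every $n$-vertex $3$-graph with no isolated vertices and $\delta_2^+(H)\ge(\frac12+\eps)n$ has a loose Hamiltonian cycle.
\end{thm}

Halfpap and Magnan conjectured that the exact threshold is $\frac n2$, and asked about stability and about higher uniformities. Mycroft and Z\'arate-Guer\'en~\cite{MZ} then found the asymptotic threshold for Hamiltonian $\ell$-cycles in $r$-graphs for all $r$ and $\ell$. Letzter and Ranganathan~\cite{LR} determined it to within $1$ in every case except that of loose cycles in $3$-graphs. For loose cycles their result is as follows.

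\begin{thm}[Letzter--Ranganathan~\cite{LR}]\label{LRthm}
Let $r\ge4$, and let $n$ be large and divisible by $r-1$. Every $n$-vertex $r$-graph with no isolated vertices and $\delta_{r-1}^+(H)\ge\frac{r-2}{r-1}n-(r-3)$ has a loose Hamiltonian cycle.
\end{thm}

They also indicate how their proof can be modified to lower this bound by $1$. For $r=3$, they report that Mycroft and Z\'arate-Guer\'en have a manuscript in preparation showing that $\delta_2^+(H)\ge\frac n2$ suffices for large $n$.

We shall see that these positive co-degree hypotheses are much stronger than necessary. Their full strength is needed only to give each \textit{vertex} many neighbors. To make this precise, we measure separately how well sets of each size can be extended, as Keevash and Mycroft~\cite{KM} did for perfect matchings in simplicial complexes.

\begin{defn}
A set of vertices is \textit{supported} if it is contained in an edge of $H$. The \textit{$2$-shadow} $G$ of $H$ is the graph on $V(H)$ whose edges are the supported pairs. Let $N(S)$ be the set of vertices $v\notin S$ such that $S\cup\{v\}$ is supported. Put $D_1(H)=\delta(G)$, and for $2\le i\le r-1$ let $D_i(H)$ be the minimum of $|N(S)|$ over all supported $i$-sets $S$. In particular, $D_{r-1}(H)=\delta_{r-1}^+(H)$.
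\end{defn}

The relevant constants are
\[
c_i=1-\frac i{r-1}\quad(1\le i\le r-2),\qquad c_{r-1}=\frac1{2(r-1)}.
\]
They arise from the first of the following three constructions.

\begin{const}\label{space}
Let $1\le i\le r-1$, and let $r-1$ divide $n$. Fix a set $T$ of $\lfloor(1-c_i)n\rfloor+1$ of the $n$ vertices, and take as edges all $r$-sets with at most $i$ vertices in $T$.
\end{const}

\begin{const}\label{matching}
Let $n\equiv2\pmod4$. Fix a set $A$ of $\frac n2+1$ of the $n$ vertices, and divide $A$ into pairs. Take all triples whose intersection with $A$ is a single vertex or one of these pairs, together with an arbitrary family of triples disjoint from $A$.
\end{const}

\begin{const}\label{cliques}
Let $n\equiv2\pmod4$. Take two complete $3$-graphs on $\frac n2+1$ vertices each, which share exactly two vertices.
\end{const}

The case $i=1$ of Construction~\ref{space} is the construction of~\cite{HM}, and the case $i=r-1$ is the standard example for Theorem~\ref{codegree}. Construction~\ref{matching}, with all triples disjoint from $A$ present, is from~\cite{LR}. Construction~\ref{cliques} also appears in~\cite{LR}, where it is credited to Mycroft and Z\'arate-Guer\'en. The obstruction in each of the last two examples is visible in the $2$-shadow.

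\begin{defn}
An $n$-vertex $3$-graph with $2$-shadow $G$ is \textit{exceptional} if $n\equiv2\pmod4$ and one of the following holds.
\begin{itemize}
\item[(E1)] Some set of $\frac n2+1$ vertices induces a perfect matching in $G$.
\item[(E2)] There are two disjoint sets of $\frac n2-1$ vertices with no edge of $G$ between them.
\end{itemize}
\end{defn}

Our main theorem halves the co-degree required in Theorem~\ref{HMthm}. It replaces the rest of that hypothesis by Dirac's condition on the $2$-shadow, with no error term.

\begin{restatable}{thm}{mainthree}\label{main3}
For every $\eps>0$ there is $n_0$ such that the following holds for all even $n\ge n_0$. Let $H$ be an $n$-vertex $3$-graph with $D_1(H)\ge\frac n2$ and $\delta_2^+(H)\ge(\frac14+\eps)n$. Then $H$ has a loose Hamiltonian cycle if and only if $H$ is not exceptional.
\end{restatable}

In higher uniformities there are no exceptions.

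\begin{restatable}{thm}{mainr}\label{mainR}
For every $r\ge4$ and $\eps>0$ there is $n_0$ such that the following holds for all $n\ge n_0$ divisible by $r-1$. Let $H$ be an $n$-vertex $r$-graph with $D_1(H)\ge c_1n$ and $D_i(H)\ge(c_i+\eps)n$ for $2\le i\le r-1$. Then $H$ has a loose Hamiltonian cycle.
\end{restatable}

Construction~\ref{space} shows that the bound on $D_1(H)$ cannot be lowered by $1$, and that no single $c_i$ can be decreased, even if all the other hypotheses are kept. If $\delta_{r-1}(H)>0$, then $D_i(H)=n-i$ for $i\le r-2$, so these two theorems contain Theorem~\ref{codegree}. They also contain Theorems~\ref{HMthm} and~\ref{LRthm}, in the following sharp form. Let $h_r(n)$ be the least $k$ such that every $n$-vertex $r$-graph with no isolated vertices and $\delta_{r-1}^+(H)\ge k$ has a loose Hamiltonian cycle.

\begin{restatable}{cor}{thresholds}\label{threshold}
Let $r\ge3$, and let $n$ be large and divisible by $r-1$. Then
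\[
h_r(n)=\begin{cases}\frac n2&\text{if $r=3$ and $n\equiv2\pmod4$,}\\[2pt] \frac{r-2}{r-1}n-(r-2)&\text{otherwise.}\end{cases}
\]
Moreover, the only $n$-vertex $3$-graphs with no isolated vertices, $\delta_2^+(H)\ge\frac n2-1$, and no loose Hamiltonian cycle are those of Constructions~\ref{matching} and~\ref{cliques}.
\end{restatable}

Thus the conjectured value $\frac n2$ is correct for large $n\equiv2\pmod4$, but is one too high when $4\mid n$. The upper bound $h_3(n)\le\frac n2$ is the announced result of Mycroft and Z\'arate-Guer\'en, and the value for $r\ge4$ is the improvement indicated in~\cite{LR}. To our knowledge, Theorems~\ref{main3} and~\ref{mainR}, the value of $h_3(n)$ for $4\mid n$, and the classification of the extremal $3$-graphs are new.

Our last result concerns stability. In an $n$-vertex $r$-graph with $2$-shadow $G$, a \textit{$\mu$-sparse set} is a set of at least $(\frac1{r-1}-\mu)n$ vertices spanning fewer than $\mu n^2$ edges of $G$. A \textit{$\mu$-sparse cut} is a partition of the vertices into two sets, each of size at least $(\frac12-\mu)n$, with fewer than $\mu n^2$ edges of $G$ between them.

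\begin{restatable}{thm}{stable}\label{stability}
Let $r\ge3$ and $0<\mu<\frac1{10r}$, and let $n$ be large and divisible by $r-1$. Let $H$ be an $n$-vertex $r$-graph with $D_1(H)\ge(c_1-\frac\mu{30})n$ and $D_i(H)\ge(c_i+\mu)n$ for $2\le i\le r-1$. If $H$ has no loose Hamiltonian cycle, then $H$ has a $\mu$-sparse set, or $r=3$ and $H$ has a $\mu$-sparse cut.
\end{restatable}

In particular, consider a $3$-graph of large even order with no isolated vertices, no loose Hamiltonian cycle, and $\delta_2^+(H)\ge(\frac12-\frac\mu{30})n$. After deleting at most $\mu n^3$ edges, either some set of at least $(\frac12-\mu)n$ vertices meets every edge at most once, or the $3$-graph falls into two parts of nearly equal size. These are the two obstructions about which Halfpap and Magnan asked.

Subsection~\ref{defs} fixes notation, and Section~\ref{obstructions} verifies the constructions. In Section~\ref{paths} we use the absorbing method to find spanning loose paths with prescribed ends in two kinds of $r$-graph. All the results above are deduced from this in Section~\ref{cycles}. Section~\ref{conclusion} lists some open questions.

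\subsection{Definitions and Notation}\label{defs}

Throughout, $r\ge3$ and $q=r-1$. We write $V$ for $V(H)$ and $G$ for the $2$-shadow of $H$. The words \textit{adjacent} and \textit{neighbor} refer to $G$. We write $N(v)$ and $N(u,v)$ without braces, and note that $N(S)\subseteq N(v)$ for every $v\in S$. Define weights
\[
w_1=\dots=w_{q-1}=\frac1q,\qquad w_q=w_r=\frac1{2q}.
\]
They sum to $1$, and $c_i=w_{i+1}+\dots+w_r$ for $1\le i\le q$. We shall use that $w_2\ge w_1/2$ and $c_2\ge c_1/2$.

A \textit{loose path} of length $k\ge0$ is a sequence $v_0v_1\dots v_{kq}$ of distinct vertices such that $\{v_{jq},\dots,v_{(j+1)q}\}$ is an edge for $0\le j<k$. Its \textit{joints} are $v_0,v_q,\dots,v_{kq}$, its \textit{ends} are $v_0$ and $v_{kq}$, and its \textit{interior} is $v_1\dots v_{kq-1}$. We call it simply a \textit{path}, and we count paths as sequences. The joints of a loose cycle are the vertices lying in two of its edges.

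We often \textit{extend} a supported set $S$ to an edge, by repeatedly adding a vertex of $N(S)$ to $S$. In particular, if $U\subseteq V$ meets $N(S)$ for every supported $S\subseteq U$ with $|S|\le q$, then a subset of $U$ is supported in $H[U]$ exactly when it is supported in $H$.

The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$, $r$, and any constants already fixed. We always take $n$ large in terms of all constants. Implied constants in $O(\cdot)$ depend only on $r$ and previously fixed integers.

\section{Obstructions}\label{obstructions}

We first check Construction~\ref{space}. A loose Hamiltonian cycle has $n/q$ edges, so its existence would give $|T|\le in/q$. This is false when $i<q$. When $i=q$, the set $V\setminus T$ meets every edge. Each vertex lies in at most two edges of the cycle, so we would need $|V\setminus T|\ge c_qn$, which is again false.

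In this construction $D_j(H)=n-j$ for $j<i$, and $D_j(H)\ge c_in-r$ for $j\ge i$. Since $c_i\ge c_j+\frac1{2q}$ for $j>i$, only the hypothesis on $D_i(H)$ fails in Theorems~\ref{main3} and~\ref{mainR}, provided $\eps$ is small. For $i=1$ we have
\begin{equation}\label{lower}
D_1(H)=c_1n-1\qquad\text{and}\qquad\delta_{r-1}^+(H)=c_1n-(r-1).
\end{equation}

Constructions~\ref{matching} and~\ref{cliques} have $\delta_2^+(H)=\frac n2-1$, and satisfy (E1) and (E2) respectively. The next lemma, a variant of the arguments given for these examples in~\cite{LR}, shows that they are not Hamiltonian.

\begin{lemma}\label{exceptional}
An exceptional $3$-graph on $n\ge6$ vertices has no loose Hamiltonian cycle.
\end{lemma}

\begin{proof}
Suppose that $C$ is such a cycle. Each of its $\frac n2$ edges has one \textit{middle} vertex, which is not a joint.

Assume that $A$ is as in (E1), and that $j$ joints lie in $A$. Each such joint $a$ has only one neighbor in $A$, so one of the two edges of $C$ through $a$ meets $A$ only in $a$. These $j$ edges are distinct, and their middle vertices are outside $A$. Hence $|A|\le j+(\frac n2-j)=\frac n2$, a contradiction.

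Assume that (E2) holds, and let $z,z'$ be the two vertices outside the two sets. Deleting $z$ and $z'$ disconnects the $2$-shadow of $C$, so both are joints. What remains has exactly two components, namely the interiors of the two paths from $z$ to $z'$ in $C$. Both have odd order, whereas $\frac n2-1$ is even.
\end{proof}

\section{Loose Hamiltonian paths}\label{paths}

We treat two kinds of $r$-graph simultaneously. The first is far from all the obstructions above. The second is what remains of an $r$-graph with a sparse set once its atypical vertices have been covered.

\begin{defn}
Let $0<\mu<\frac1{10r}$. An $r$-graph $H$ on $n\equiv1\pmod q$ vertices is \textit{$\mu$-robust} if it is of one of the following types.

\smallskip\noindent\textit{Type I.} We have $D_1(H)\ge(c_1-\frac\mu{10})n$ and $D_i(H)\ge(c_i+\mu)n$ for $2\le i\le q$. There is no $\mu$-sparse set, and if $r=3$ there is no $\mu$-sparse cut. In this case we put $A=\emptyset$ and $B=V$.

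\smallskip\noindent\textit{Type II.} There is a partition $V=A\sqcup B$ with $|B|=(q-1)|A|+1$ such that:
\begin{itemize}
\item every edge has exactly one vertex in $A$;
\item every vertex is adjacent to all but at most $\mu n$ vertices of the other part;
\item $|N(S)|\ge(c_i+\mu)n$ for every supported $i$-set $S$ which meets $A$, where $2\le i\le q$.
\end{itemize}
\end{defn}

For $r=3$, Type II is a variant of the setting of the rainbow Dirac theorem of Joos and Kim~\cite{JK}, with $A$ as the set of colors. The goal of this section is the following result.

\begin{thm}\label{paththm}
Let $r\ge3$ and $0<\mu<\frac1{10r}$. In every sufficiently large $\mu$-robust $r$-graph, any two distinct vertices of $B$ are the ends of a spanning loose path.
\end{thm}

We use the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}. Subsection~\ref{absorbsec} provides a short path which can absorb any small set of suitable size, and a reservoir through which paths can be joined. Subsection~\ref{tilesec} covers almost all other vertices by few paths, and Subsection~\ref{pathproof} puts these together. Lang and Sanhueza-Matamala~\cite{LS} give a general framework for results like the Type I case. We argue directly, so as to handle both types at once.

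For the rest of this section, $r$ and $\mu$ are fixed and $H$ is a $\mu$-robust $r$-graph on $n$ vertices. A path is \textit{proper} if all its joints lie in $B$. A set $X$ is \textit{balanced} if $q$ divides $|X|$ and, in Type II, $|X\cap A|=|X|/q$. Balanced sets are closed under disjoint unions and under removal of balanced subsets, and each can be partitioned into balanced $q$-sets. If $v$ is an end of a proper path $P$, then $V(P)\setminus\{v\}$ and $V\setminus\{v\}$ are balanced, and hence so is $V\setminus V(P)$.

\subsection{Absorbing and reservoir lemmas}\label{absorbsec}

We begin with a connecting lemma. The constant $\alpha$ which it provides is fixed for the rest of the section.

\begin{lemma}\label{connecting}
There is $\alpha=\alpha(r,\mu)>0$ such that every vertex lies in at least $\alpha n^q$ edges, and any two distinct vertices $x,y\in B$ are the ends of at least $\alpha n^{3q-1}$ proper paths of length $3$.
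\end{lemma}

\begin{proof}
Let $S$ be a supported set with $1\le|S|\le q$, which in Type II meets $A$. Then $|N(S)|\ge\frac n{2q}$, so $S$ extends to an edge in $\Omega(n^{r-|S|})$ ways, even if boundedly many vertices must be avoided. Here the implied constants depend on $r$ and $\mu$. In Type II, each vertex of $B$ has at least $\frac n{2q}$ neighbors in $A$. This proves the first assertion.

In Type I, it suffices to find $\Omega(n^2)$ paths $xzz'y$ in the graph $G$, and then to extend their three edges. If $|N(x)\cap N(y)|\ge\frac\mu{10}n$, choose $z\in N(x)\cap N(y)$ and then $z'\in N(z,y)\setminus\{x\}$. Otherwise $r=3$, since $c_1\ge\frac23$ for $r\ge4$. Now both $N(x)$ and its complement have at least $(\frac12-\frac\mu5)n$ vertices, so at least $\mu n^2$ edges of $G$ run between them. At most $\frac{3\mu}{10}n$ vertices lie outside $N(x)\cup N(y)$. Hence at least $\frac\mu2n^2$ edges run between $N(x)$ and $N(y)\setminus N(x)$, and all but $O(n)$ of them give paths as required.

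In Type II, we have $|B|\le c_1n+1$ and $c_2\ge c_1/2$. Therefore
\begin{equation}\label{common}
|N(a,b)\cap N(a',b')|\ge\mu n
\end{equation}
for any supported pairs $ab$ and $a'b'$ with $a,a'\in A$. Choose in turn distinct vertices
\[
a_1\in N(x)\cap A,\quad z\in N(a_1,x),\quad a_2\in N(z)\cap A,\quad a_3\in N(y)\cap A,\quad z'\in N(a_2,z)\cap N(a_3,y),
\]
all different from $x$ and $y$. There are $\Omega(n^5)$ choices. Extending $a_1xz$, $a_2zz'$, and $a_3z'y$ to edges gives $\Omega(n^{5+3(r-3)})=\Omega(n^{3q-1})$ proper paths.
\end{proof}

The following selection argument is standard; see~\cite{RRS}.

\begin{lemma}\label{selection}
Fix an integer $t\ge1$, $\lambda>0$, and $0<\rho\le\lambda/(4t^2)$. Suppose we are given at most $n^r$ families, each consisting of at least $\lambda n^t$ $t$-tuples of distinct vertices. Then their union contains a family of at most $\rho n$ pairwise disjoint tuples which includes at least $\lambda\rho n/8$ members of each given family.
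\end{lemma}

\begin{proof}
Select each tuple in the union independently with probability $\rho n^{1-t}/2$. By Chernoff's inequality, with probability $1-o(1)$ we select at most $\rho n$ tuples in all, and at least $\lambda\rho n/4$ from each family. The expected number of intersecting pairs of selected tuples is at most $t^2\rho^2n/4$. So with probability at least $\frac12$ there are at most $t^2\rho^2n/2\le\lambda\rho n/8$ such pairs. Take an outcome with all these properties, and delete one tuple from each intersecting pair.
\end{proof}

\begin{lemma}[Reservoir]\label{reservoir}
Let $0<\rho\ll\alpha$, and let $Z\subseteq V$ with $|Z|\le\frac{\alpha n}{6q}$. There is a set $R\subseteq V\setminus Z$ with $|R|\le3q\rho n$ such that any at most $\alpha\rho n/16$ pairs of distinct vertices of $B\setminus R$ can be joined by proper paths whose interiors are pairwise disjoint subsets of $R$.
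\end{lemma}

\begin{proof}
For each pair in $B$, at least $\frac\alpha2n^{3q-1}$ of the paths from Lemma~\ref{connecting} have interiors avoiding $Z$. Apply Lemma~\ref{selection} to these families of interiors, and let $R$ be the union of the selected tuples. Distinct tuples can then be assigned to the given pairs greedily.
\end{proof}

The absorbers in~\cite{HM} are found by intersecting two co-degree neighborhoods, which may be disjoint in our setting. We use two stages instead. First we show that almost every supported balanced $q$-set can be inserted into many single edges. Then we use paths to trade arbitrary vertices for such $q$-sets. The second stage is in the spirit of the reachability method of Lo and Markstr\"om~\cite{LM}.

\begin{lemma}[Absorbing]\label{absorbing}
For every $\zeta>0$ there is $\beta>0$ such that the following holds for any distinct $x,y\in B$. There is a proper path $P$ starting at $x$ and avoiding $y$, with at most $\zeta n$ vertices, such that for every balanced $X\subseteq V\setminus(V(P)\cup\{y\})$ with $|X|\le\beta n$, some proper path with the same ends as $P$ has vertex set $V(P)\cup X$.
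\end{lemma}

\begin{proof}
Choose $\gamma\ll\alpha,\mu,\zeta$, and put $\lambda=\frac12\gamma^{2^{r+1}}$. A \textit{host} for a balanced $q$-set $Q$ is an ordered edge $(u_1,\dots,u_r)$, disjoint from $Q$, such that $Q\cup\{u_1,\dots,u_r\}$ is spanned by a proper path with ends $u_1$ and $u_2$. We regard the host itself as a proper path of length $1$ with ends $u_1$ and $u_2$. Call $Q$ \textit{insertable} if it has at least $\lambda n^r$ hosts. Call an edge \textit{bad} if it contains a balanced $q$-set which is not insertable.

\begin{claim}\label{fewbad}
There are at most $\gamma^2n^r$ bad edges.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose first that $r=3$ and $H$ has Type II. Let $ab$ be a supported pair with $a\in A$. Choose $u\in N(a,b)$, then $a'\in A\setminus\{a\}$ adjacent to both $b$ and $u$, and then $u'\in N(a',b)\cap N(a',u)$. By~\eqref{common}, there are at least $\frac n4\cdot\frac n4\cdot\mu n\ge\lambda n^3$ choices. The path $uaba'u'$ shows that $(u,u',a')$ is a host for $\{a,b\}$. So no edge is bad.

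In all other cases, each bad edge can be ordered as $(v_1,\dots,v_r)$ so that $\{v_1,\dots,v_q\}$ is balanced and not insertable, and $v_1,v_2,v_r\in B$. Let $E\subseteq V^r$ be the set of all such orderings, and suppose that $|E|>\gamma^2n^r$. By $r$ applications of the Cauchy--Schwarz inequality, at least $(\gamma^2)^{2^r}n^{2r}=2\lambda n^{2r}$ pairs $(\mathbf u,\mathbf v)\in V^r\times V^r$ satisfy
\[
\{u_1,v_1\}\times\dots\times\{u_r,v_r\}\subseteq E.
\]
At least $\lambda n^{2r}$ of these consist of $2r$ distinct vertices, so some $\mathbf v\in E$ occurs in at least $\lambda n^r$ such pairs. For each of the corresponding $\mathbf u$, the edges
\[
\{u_1,v_2,\dots,v_q,u_r\}\qquad\text{and}\qquad\{v_1,u_2,\dots,u_q,u_r\}
\]
form a proper path with joints $u_1,u_r,u_2$. Thus $\mathbf u$ is a host for $\{v_1,\dots,v_q\}$. This set is therefore insertable, a contradiction.
\end{proof}

Call a vertex \textit{typical} if it lies in at most $\gamma n^q$ bad edges. By Claim~\ref{fewbad}, at most $r\gamma n$ vertices are atypical. Put $t=3q(q-1)$ and $\alpha'=\frac12(\alpha/2)^q$. An \textit{absorber} for a balanced $q$-set $Q$ is a $t$-tuple of distinct vertices outside $Q$, with vertex set $F$ say, such that both $F$ and $F\cup Q$ can be partitioned into insertable sets.

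\begin{claim}\label{manyabs}
Every balanced $q$-set $Q$ of typical vertices has at least $\alpha'n^t$ absorbers.
\end{claim}

\begin{proof}[Proof of Claim]
Write $Q=\{x_0,\dots,x_{q-1}\}$ with $x_1,\dots,x_{q-1}\in B$. In Type II we then have $x_0\in A$. At least $(\alpha-\gamma-r\gamma)n^q\ge\frac\alpha2n^q$ edges through $x_0$ are not bad and have only typical vertices. Hence there are at least $\frac\alpha2n^{q-1}$ tuples $(z_1,\dots,z_{q-1})$ of typical vertices of $B$ for which $\{x_0,z_1,\dots,z_{q-1}\}$ is insertable. Discard the $O(n^{q-2})$ tuples which meet $Q$.

For $1\le i\le q-1$, choose a proper path $P_i$ of length $3$ from $x_i$ to $z_i$ with no bad edge. Since $x_i$ and $z_i$ are typical, Claim~\ref{fewbad} shows that at most $3\,r!\,\gamma n^{3q-1}$ of the paths from Lemma~\ref{connecting} use a bad edge. So there are at least $\frac\alpha2n^{3q-1}$ choices for each $P_i$. Concatenate the sequences $P_i-x_i$ to form a $t$-tuple. All but $O(n^{t-1})$ of the resulting tuples have distinct vertices and avoid $Q$, which leaves at least $\alpha'n^t$ tuples.

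Each of them is an absorber. Indeed, removing the first joint from each edge of $P_i$ partitions $V(P_i)\setminus\{x_i\}$ into insertable sets, so $F$ has the required partition. Removing the last joint instead partitions $V(P_i)\setminus\{z_i\}$ into insertable sets. Together with $\{x_0,z_1,\dots,z_{q-1}\}$, these partition $F\cup Q$.
\end{proof}

Choose $\rho_2\ll\rho_1\ll\lambda$, and put $\beta=\alpha'\rho_2/16$. Apply Lemma~\ref{selection} to the hosts which avoid $x$ and $y$. We obtain a family $\mathcal H$ of at most $\rho_1n$ disjoint hosts, containing at least $\lambda\rho_1n/16$ hosts for each insertable set. At least half of the $\alpha'n^t$ absorbers in Claim~\ref{manyabs} avoid $x$, $y$, and the members of $\mathcal H$. Applying Lemma~\ref{selection} to these, we obtain a family $\mathcal W$ of at most $\rho_2n$ disjoint absorbers, containing at least $\beta n$ absorbers for each balanced $q$-set of typical vertices. Let $W$ be the set of vertices covered by $\mathcal W$.

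Let $T$ be the set of atypical vertices, other than $x$ and $y$, which lie in no member of $\mathcal H$ or $\mathcal W$. Regard each vertex of $T\cap B$ as a path of length $0$. For each vertex of $T\cap A$, choose an edge through it whose other vertices are so far unused and lie outside $T\cup W\cup\{x,y\}$, and regard this edge as a proper path. Now start at $x$, and join all these paths and all members of $\mathcal H$ into one proper path $P_0$ avoiding $W\cup\{y\}$, using paths of length $3$. Only $O(\gamma n)$ vertices are ever used or forbidden, and $\gamma\ll\alpha$. So Lemma~\ref{connecting} allows all these choices to be made greedily. Also $|V(P_0)\cup W|\le\zeta n$.

Let $X$ be a balanced set of at most $\beta n$ vertices outside $V(P_0)\cup W\cup\{y\}$. All its vertices are typical. Partition $X$ into balanced $q$-sets, and assign distinct absorbers from $\mathcal W$ to them. It follows that $W\cup X$ can be partitioned into at most $(t\rho_2+\beta)n\le\lambda\rho_1n/16$ insertable sets. Assign distinct hosts from $\mathcal H$ to these sets, and replace each assigned host in $P_0$ by the corresponding path of length $2$. This gives a proper path on $V(P_0)\cup W\cup X$ with the same ends as $P_0$. We take $P$ to be the path obtained for $X=\emptyset$.
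\end{proof}

\subsection{Tiling lemmas}\label{tilesec}

In this subsection we prove the following.

\begin{lemma}[Path tiling]\label{tiling}
Fix $\xi>0$, and let $U\subseteq V$ be balanced with $|U|\ge(1-\frac\mu{10})n$. Then $H[U]$ contains at most $\xi n$ disjoint proper paths which cover all but at most $\xi n$ vertices of $U$.
\end{lemma}

Like Mycroft and Z\'arate-Guer\'en~\cite{MZ}, we obtain the paths from a fractional matching in which the vertices of an edge carry unequal weights. Our weights $w_i$ are the proportions of the classes in a long $r$-partite path whose joints alternate between the last two classes. The next lemma is the dual statement which we need, and it explains the constants $c_i$.

\begin{lemma}\label{light}
Let $U$ be as in Lemma~\ref{tiling}, let $m=|U|$, and let $0<\eta\le\mu$. Let $\phi:U\to[0,1]$ have average $\bar\phi$. Then at least $(\eta m)^r$ ordered edges $(v_1,\dots,v_r)$ of $H[U]$ satisfy $v_q,v_r\in B$ and
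\[
\sum_{i=1}^rw_i\phi(v_i)\le\bar\phi+2\eta.
\]
\end{lemma}

\begin{proof}
For $Y\subseteq U$, list the vertices of $Y$ in nondecreasing order of $\phi$. For $s\ge0$, let $g_Y(s)$ be the value of $\phi$ at the vertex in position $\lceil(s+\eta)m\rceil$, or $1$ if there is no such vertex. Then $g_Y$ is nondecreasing, and
\begin{equation}\label{integral}
\int_0^{|Y|/m}g_Y(s)\,ds\le\frac1m\sum_{v\in Y}\phi(v)+\eta.
\end{equation}
Moreover, if $s+\eta\le|Y|/m$, then any set which omits at most $sm$ vertices of $Y$ contains at least $\eta m$ vertices $v\in Y$ with $\phi(v)\le g_Y(s)$. We use this fact to choose vertices one at a time. The condition on $s$ holds in each application, because $\eta\le\mu<\frac1{10r}$.

\smallskip\noindent\textbf{Case 1: $H$ has Type I.}
Write $g=g_U$. We choose a supported pair $(v_1,v_2)$ in one of two ways. Each $N(v)$ omits at most $(w_1+\frac\mu{10})n\le(w_1+\frac\mu4)m$ vertices. So there are at least $(\eta m)^2$ pairs for which $w_1\phi(v_1)+w_2\phi(v_2)$ is at most
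\[
h_1=w_1g(0)+w_2g(w_1+\tfrac\mu4).
\]
Alternatively, the first $\lceil(w_1-\frac\mu2)m\rceil\ge(w_1-\mu)n$ vertices of $U$ span at least $\mu n^2$ edges of $G$, as there is no $\mu$-sparse set. This gives at least $(\eta m)^2$ pairs with the bound
\[
h_2=(w_1+w_2)g(w_1-\tfrac\mu2).
\]
Put $p=\mu/(2w_1)$. Since $pw_2\ge\frac\mu4$ and $g$ is nondecreasing,
\[
(1-p)h_1+ph_2\le(w_1-\tfrac\mu2)g(0)+\tfrac{3\mu}4g(w_1-\tfrac\mu2)+(w_2-\tfrac\mu4)g(w_1+\tfrac\mu4)\le\int_0^{w_1+w_2}g.
\]
We use the choice corresponding to the smaller of $h_1$ and $h_2$.

For $i=2,\dots,q$, the set $N(\{v_1,\dots,v_i\})$ omits at most $(1-c_i-\mu)n\le(w_1+\dots+w_i)m$ vertices. So it offers at least $\eta m$ choices of $v_{i+1}\in U$ with $\phi(v_{i+1})\le g(w_1+\dots+w_i)$. These vertices contribute at most $\int_{w_1+w_2}^1g$ to the weighted sum. The total is at most $\int_0^1g\le\bar\phi+\eta$, by~\eqref{integral}.

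\smallskip\noindent\textbf{Case 2: $H$ has Type II.}
Write $f=g_{U\cap A}$ and $g=g_{U\cap B}$, and note that $|U\cap A|=w_1m$ and $|U\cap B|=c_1m$. We choose a supported pair with $v_1\in A$ and $v_2\in B$. Each vertex has at most $2\mu m$ non-neighbors in the other part. Choosing $v_1$ first, or choosing $v_2$ first, gives at least $(\eta m)^2$ pairs for which $w_1\phi(v_1)+w_2\phi(v_2)$ is at most
\[
h_1=w_1f(0)+w_2g(2\mu),\qquad\text{or}\qquad h_2=w_1f(2\mu)+w_2g(0),
\]
respectively. Since $2\mu\le w_2/2\le w_1/2$, we have $\frac12(h_1+h_2)\le\int_0^{w_1}f+\int_0^{w_2}g$. Again we use the better choice.

For $i=2,\dots,q$, the set $N(\{v_1,\dots,v_i\})$ omits at most $(c_1-c_i-\mu)n+1\le(w_2+\dots+w_i)m$ vertices of $B$. So it offers at least $\eta m$ choices of $v_{i+1}\in U\cap B$ with $\phi(v_{i+1})\le g(w_2+\dots+w_i)$. These vertices contribute at most $\int_{w_2}^{c_1}g$. The total is at most $\int_0^{w_1}f+\int_0^{c_1}g\le\bar\phi+2\eta$, by~\eqref{integral}.
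\end{proof}

We need two standard tools. The \textit{density} of disjoint vertex sets $V_1,\dots,V_r$ is the proportion of tuples in $V_1\times\dots\times V_r$ which form edges. The sets are \textit{$\tau$-regular} if passing to subsets $V_i'\subseteq V_i$ with $|V_i'|\ge\tau|V_i|$ changes the density by at most $\tau$. We state the weak regularity lemma in its usual form which refines a given partition.

\begin{lemma}[Weak hypergraph regularity; see Chung~\cite{Chung}]\label{regularity}
For every $\tau>0$ there is $T_0$ such that the following holds for large $m$. Every $m$-vertex $r$-graph whose vertices are divided into at most two parts has a vertex partition $V_0\sqcup V_1\sqcup\dots\sqcup V_t$, with $1/\tau\le t\le T_0$ and $|V_0|\le\tau m$, such that the \textit{clusters} $V_1,\dots,V_t$ have equal size, each lies inside one part, and all but at most $\tau t^r$ of the $r$-sets of clusters are $\tau$-regular.
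\end{lemma}

\begin{lemma}[Erd\H{o}s~\cite{Erdos}]\label{erdos}
Given $c>0$ and $s$, every $r$-graph with $m$ vertices and at least $cm^r$ edges contains a complete $r$-partite $r$-graph with classes of size $s$, provided $m$ is large.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{tiling}]
Choose $\tau\ll\eta\ll\xi,\mu$, and let $m=|U|$. Apply Lemma~\ref{regularity} to $H[U]$ with parts $U\cap A$ and $U\cap B$, and let $\ell$ be the size of a cluster. Call an $r$-set of clusters \textit{useful} if it is $\tau$-regular with density at least $2\tau$. An edge which does not cross a useful $r$-set must meet $V_0$, meet a cluster twice, or cross an irregular or sparse $r$-set. There are at most $5\tau m^r$ such edges, and they have fewer than $(\eta m)^r$ orderings in total.

Let $\mathcal E$ be the set of tuples $e=(e_1,\dots,e_r)$ such that $\{V_{e_1},\dots,V_{e_r}\}$ is useful and $V_{e_q},V_{e_r}\subseteq B$. Consider the linear program which maximizes $\sum_{e\in\mathcal E}x_e$ over $x_e\ge0$, subject to
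\begin{equation}\label{load}
\sum_{(e,i):\,e_i=j}w_ix_e\le1\qquad(1\le j\le t).
\end{equation}
Its dual minimizes $\sum_jp_j$ over $p_j\ge0$, subject to $\sum_iw_ip_{e_i}\ge1$ for all $e\in\mathcal E$. Since every $w_i\ge\frac1{2q}$, an optimal dual solution has all $p_j\le2q$. Define $\phi=p_j/(2q)$ on $V_j$ and $\phi=0$ on $V_0$. One of the ordered edges given by Lemma~\ref{light} crosses a useful $r$-set, and so corresponds to a member of $\mathcal E$. Therefore
\[
\frac1{2q}\le\bar\phi+2\eta\le\frac1{2qt}\sum_jp_j+2\eta.
\]
By duality, there is a solution of~\eqref{load} with $\sum_ex_e\ge(1-4q\eta)t$.

Let $k=\lceil1/\eta\rceil$. A path of length $2k$ is $r$-partite, with its joints alternating between classes $q$ and $r$, and with at most $(2k+2)qw_i$ vertices in class $i$. For each $e\in\mathcal E$ we greedily choose
\[
\left\lfloor\frac{(1-\tau)\ell x_e}{(2k+2)q}\right\rfloor
\]
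such paths with class $i$ inside $V_{e_i}$, keeping all paths disjoint. By~\eqref{load}, at least $\tau\ell$ vertices of each cluster are unused at every stage. So the unused parts of $V_{e_1},\dots,V_{e_r}$ have density at least $\tau$. Lemma~\ref{erdos}, applied to the edges crossing these parts, gives a complete $r$-partite $r$-graph with one class of size $2k+2$ in each part. This contains the next path.

All the chosen paths are proper, and there are at most $n/k\le\xi n$ of them. Each has more than $2kq$ vertices, so together they cover at least
\[
(1-\tau)\frac k{k+1}(1-4q\eta)\,t\ell-2kqT_0^r\ge m-\xi n
\]
vertices.
\end{proof}

\subsection{Proof of Theorem~\ref{paththm}}\label{pathproof}

\begin{proof}[Proof of Theorem~\ref{paththm}]
Let $x,y\in B$ be distinct, and choose $\zeta\ll\alpha,\mu$. Lemma~\ref{absorbing} gives a constant $\beta$, which we may assume is at most $\zeta$, and an absorbing path $P$ from $x$ to some vertex $x'$. Choose $\xi\ll\rho\ll\beta$, and let $R$ be given by Lemma~\ref{reservoir} with $Z=V(P)\cup\{y\}$.

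Partition the balanced set $V\setminus V(P)$ into balanced $q$-sets, and let $U$ be the union of those which avoid $R\cup\{y\}$. At most $q(|R|+1)\le\beta n/2$ vertices lie outside $V(P)\cup U$. In particular, $|U|\ge(1-\frac\mu{10})n$. By Lemma~\ref{tiling}, at most $\xi n$ disjoint proper paths cover all but at most $\xi n$ vertices of $U$. Using $R$, join $x'$, these paths, and $y$ into one proper path $P'$ from $x'$ to $y$, which meets $P$ only in $x'$.

The set $X$ of vertices outside $P$ and $P'$ is balanced, avoids $y$, and has size at most $\beta n/2+\xi n\le\beta n$. Absorbing $X$ into $P$ and then following $P'$ gives a spanning path from $x$ to $y$.
\end{proof}

\section{Loose Hamiltonian cycles}\label{cycles}

As is usual for exact results (compare~\cite{CM,LR}), we separate the $r$-graphs which resemble an extremal example from those which do not. The latter are handled by the stability theorem.

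\stable*

\begin{proof}
Suppose that $H$ has no $\mu$-sparse set and, if $r=3$, no $\mu$-sparse cut. Choose an edge $e$ and two vertices $x,y\in e$, and obtain $H'$ by deleting the other $r-2$ vertices of $e$. Then $|V(H')|\equiv1\pmod q$. A subset of $V(H')$ is supported in $H'$ exactly when it is supported in $H$, so each $D_i$ decreases by at most $r$. A $\frac\mu2$-sparse set or cut of $H'$ would give a $\mu$-sparse set or cut of $H$. Hence $H'$ is $\frac\mu2$-robust of Type I. By Theorem~\ref{paththm} it has a spanning path from $x$ to $y$, and $e$ closes this path to a loose Hamiltonian cycle.
\end{proof}

In the next two subsections we fix constants $\mu\ll\theta\ll\eps<\frac1{10r}$ and put $\sigma=\sqrt\mu$. We let $H$ be an $n$-vertex $r$-graph, where $q\mid n$, with
\begin{equation}\label{hyp}
D_1(H)\ge c_1n\qquad\text{and}\qquad D_i(H)\ge(c_i+\eps)n\quad(2\le i\le q).
\end{equation}

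\subsection{Sparse sets}

\begin{lemma}\label{setcase}
If $H$ has a $\mu$-sparse set, then $H$ has a loose Hamiltonian cycle, or $r=3$ and $H$ is exceptional.
\end{lemma}

\begin{proof}
Put $m=n/q$, so that $D_1(H)\ge n-m$. Let $A_0$ be a $\mu$-sparse set of size $\lceil m-\mu n\rceil$, and let $B_0=V\setminus A_0$. Then $|B_0|\le n-m+\mu n$. So each $v\in A_0$ has at most $\mu n+|N(v)\cap A_0|$ non-neighbors in $B_0$, and there are at most $3\mu n^2$ non-adjacent pairs between $A_0$ and $B_0$. Define
\[
A_1=\{v\in A_0:|N(v)\cap A_0|\le\sigma n\},\qquad B_1=\{v\in B_0:|A_0\setminus N(v)|\le\sigma n\},
\]
and let $T=V\setminus(A_1\cup B_1)$. Then $|A_0\setminus A_1|\le2\sigma n$ and $|B_0\setminus B_1|\le3\sigma n$, so $|T|\le5\sigma n$. Every vertex of $A_1$ or $B_1$ has at most $2\sigma n$ non-neighbors in the other of these two sets.

Let $A$ be the set of all vertices with at most $\theta n$ neighbors in $A_1$. Then $A_1\subseteq A\subseteq A_1\cup T$, so $|A|=m+s$ for an integer $s$ with $|s|\le5\sigma n$. Each vertex of $A$ has at most $2\theta n$ neighbors outside $B_1$. Hence
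\begin{equation}\label{intoB}
|N(S)\cap B_1|\ge|N(S)|-2\theta n\qquad\text{for every supported set $S$ meeting $A$.}
\end{equation}
By~\eqref{hyp}, any such $S$ can therefore be extended to an edge using vertices of $B_1$, while avoiding any given $\theta n$ vertices.

A \textit{piece} is a path of positive length with both ends in $B_1$. Its \textit{excess} is its number of vertices in $A$ minus its length. We shall build a short piece which covers $T$ and has excess $s$. If $s>0$, we need the following claim.

\begin{claim}\label{gain}
Let $s\ge1$. If $r\ge4$, then $G[A]$ has $s$ disjoint edges. If $r=3$, then $G[A]$ has $s$ disjoint copies of $K_{1,2}$, or $H$ is exceptional.
\end{claim}

\begin{proof}[Proof of Claim]
Only $n-m-s$ vertices lie outside $A$, so $G[A]$ has minimum degree at least $s$. Thus it has at least $s|A|/2$ edges. Its maximum degree is at most $2\theta n$. A maximal matching with fewer than $s$ edges would give $s|A|/2\le4s\theta n$, which is false. This settles the case $r\ge4$.

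Let $r=3$, and suppose that a maximal family of disjoint copies of $K_{1,2}$ has at most $s-1$ members. The edges which avoid these copies form a matching, so
\[
\frac{s|A|}2\le6(s-1)\theta n+\frac{|A|}2.
\]
This forces $s=1$. The family is then empty, so every vertex of $G[A]$ has degree exactly $1$. Thus $|A|=\frac n2+1$ is even, and (E1) holds.
\end{proof}

We may assume that $H$ is not exceptional. We greedily choose disjoint pieces as follows. In each step, all extensions to edges use new vertices of $B_1$.
\begin{enumerate}
\item If $s>0$ and $r\ge4$, extend each of the $s$ pairs from Claim~\ref{gain} to an edge. It has $r-2\ge2$ vertices in $B_1$, so it is a piece of excess $1$. If $s>0$ and $r=3$, then for each of the $s$ copies of $K_{1,2}$, with edges $a'a$ and $aa''$, extend both pairs to edges. The resulting path $ba'aa''b'$ is a piece of excess $1$.
\item If $s<0$, take $|s|$ vertices of $A_1$, and extend each to two edges meeting only in that vertex. Each resulting piece has excess $-1$.
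\item Extend each still uncovered vertex of $T\cap A$, and one further vertex of $A_1$, to an edge. Each of these is a piece of excess $0$.
\item Each $v\in T\setminus A$ has more than $\theta n$ neighbors in $A_1$. Choose two unused ones $a,a'$, and extend $va$ and $va'$ to edges. This gives a piece of excess $0$ with $v$ as a joint.
\end{enumerate}

Next we join the pieces. Given two ends $u,v\in B_1$, choose distinct unused vertices $a\in N(u)\cap A_1$ and $a'\in N(v)\cap A_1$. By~\eqref{intoB} and the inequality $2c_2\ge c_1$,
\[
|N(a,u)\cap N(a',v)\cap B_1|\ge2(c_2+\eps-2\theta)n-(c_1+\mu)n\ge\eps n.
\]
Choose an unused vertex $z$ in this set, and extend $auz$ and $a'vz$ to edges. This gives a piece of excess $0$ from $u$ to $v$. In all we use $O(\sigma n)\le\theta n/2$ vertices, so every choice above is possible. Excess is additive under concatenation. We therefore obtain a single piece $P$ of excess $s$ which covers $T$. Let $k$ be its length, and let $x$ and $y$ be its ends.

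Put $V'=(V\setminus V(P))\cup\{x,y\}$, $A'=V'\cap A_1$, and $B'=V'\cap B_1$. As $P$ covers $T$, we have $V'=A'\sqcup B'$ and
\[
|A'|=(m+s)-(k+s)=m-k,\qquad|V'|=qm-(qk+1)+2=q|A'|+1.
\]
Let $H'$ be the $r$-graph on $V'$ formed by the edges of $H[V']$ with exactly one vertex in $A'$. Let $S\subseteq V'$ be supported in $H$ and have exactly one vertex in $A'$. By~\eqref{intoB}, $S$ extends to an edge using vertices of $B'$, so it is supported in $H'$. Consequently, if $2\le|S|=i\le q$, then
\[
|N_{H'}(S)|=|N(S)\cap B'|\ge(c_i+\eps-3\theta)n\ge(c_i+\tfrac\eps2)|V'|.
\]
It also follows that, in $H'$, each vertex has at most $2\sigma n\le\frac\eps2|V'|$ non-neighbors in the other part. Thus $H'$ is $\frac\eps2$-robust of Type II. Theorem~\ref{paththm} gives a spanning path of $H'$ from $x$ to $y$, which together with $P$ forms a loose Hamiltonian cycle.
\end{proof}

\subsection{Sparse cuts}

\begin{lemma}\label{cutcase}
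If $r=3$ and $H$ has a $\mu$-sparse cut, then $H$ has a loose Hamiltonian cycle or is exceptional.
\end{lemma}

\begin{proof}
Let $X_1\sqcup X_2$ be the cut, and let $Y_i$ be the set of vertices of $X_i$ with at most $\sigma n$ neighbors in $X_{3-i}$. Then $|X_i\setminus Y_i|\le\sigma n$. Each vertex of $Y_i$ has at most $2\sigma n$ neighbors outside $Y_i$ and, since $D_1(H)\ge\frac n2$, at most $2\sigma n$ non-neighbors in $Y_i$. In particular,
\begin{equation}\label{inside}
|N(u,v)\cap Y_i|\ge\frac n4\qquad\text{for every supported pair $uv$ meeting $Y_i$.}
\end{equation}

Let $V_i$ be the set of all vertices with at most $\theta n$ neighbors in $Y_{3-i}$. Then $Y_i\subseteq V_i$, and each vertex of $V_i$ has at most $2\theta n$ neighbors outside $Y_i$. Hence $V_1$ and $V_2$ are disjoint. There is also no edge of $G$ between them. Indeed, $u\in V_1$ and $v\in V_2$ have at most $4\theta n$ common neighbors, while a supported pair has more than $\frac n4$.

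Put $Z=V\setminus(V_1\cup V_2)$. The degree of a vertex of $V_i$ gives
\[
|V_i|-1+|Z|\ge\frac n2\qquad(i=1,2).
\]
Adding these inequalities shows that $|Z|\ge2$. If $|Z|=2$, then $|V_1|=|V_2|=\frac n2-1$, and either this number is odd or $H$ is exceptional by (E2). If $|Z|\ge3$, we can choose $z,z'\in Z$ and distribute the rest of $Z$ between $V_1$ and $V_2$ so that both sets have odd size. So we may assume that there is a partition
\[
V=U_1\sqcup U_2\sqcup\{z,z'\}
\]
with $z,z'\in Z$, $V_i\subseteq U_i\subseteq V_i\cup Z$, and $|U_i|$ odd for $i=1,2$. It suffices to find, for each $i$, a path from $z$ to $z'$ whose interior has vertex set $U_i$.

Fix $i$. Every vertex of $V_i\cup Z$ has more than $\theta n$ neighbors in $Y_i$. We claim that any two such vertices $u,v$ are joined by a path of length $3$ whose interior lies in $Y_i$ and avoids any given $\theta n/2$ vertices. To see this, choose $u'\in N(u)\cap Y_i$, then choose $v'\in N(v)\cap N(u')\cap Y_i$, and extend $uu'$, $u'v'$, and $v'v$ to edges using~\eqref{inside}.

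There are at most $2\sigma n$ vertices in $U_i\setminus Y_i$. Using the paths just described, we build a path $P$ from $z$ through all of these vertices to some $x\in Y_i$, and a disjoint path $P'$ from $z'$ to some $y\in Y_i$. All their other vertices lie in $Y_i$, and they have $O(\sigma n)$ vertices in total. Let $Y'$ consist of $x$, $y$, and the unused vertices of $Y_i$. Then
\[
n':=|Y'|=|U_i|+4-|V(P)|-|V(P')|
\]
is odd, and $n'=\frac n2+O(\sigma n)$. By~\eqref{inside}, the $2$-shadow of $H[Y']$ is $G[Y']$, and $\delta_2^+(H[Y'])\ge0.4n'$. Moreover $\delta(G[Y'])\ge0.99n'$, which rules out $\frac1{100}$-sparse sets and cuts. So $H[Y']$ is $\frac1{100}$-robust of Type I. By Theorem~\ref{paththm} it has a spanning path from $x$ to $y$. Together with $P$ and $P'$, this gives the required path from $z$ to $z'$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{main3} and~\ref{mainR}]
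We may assume that $\eps<\frac1{10r}$, and we choose $\mu\ll\theta\ll\eps$. In both theorems, the degree hypotheses are exactly~\eqref{hyp}. Suppose that $H$ has no loose Hamiltonian cycle. By Theorem~\ref{stability}, $H$ has a $\mu$-sparse set, or $r=3$ and $H$ has a $\mu$-sparse cut. By Lemmas~\ref{setcase} and~\ref{cutcase}, $r=3$ and $H$ is exceptional. The converse in Theorem~\ref{main3} is Lemma~\ref{exceptional}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{threshold}]
Let $H$ have no isolated vertices and $\delta_{r-1}^+(H)\ge c_1n-(r-2)$. A supported $i$-set $S$ with $i\le q$ lies in a supported $q$-set $S'$, and $N(S)$ contains both $N(S')$ and $S'\setminus S$. Hence
\[
D_i(H)\ge\delta_{r-1}^+(H)+q-i\qquad(1\le i\le q).
\]
Since $c_1-c_i\ge\frac1{2q}$ for $i\ge2$, it follows that~\eqref{hyp} holds with $\eps=\frac1{4q}$. So $H$ has a loose Hamiltonian cycle unless $r=3$ and $H$ is exceptional. Together with~\eqref{lower}, this determines $h_r(n)$ except when $r=3$ and $n\equiv2\pmod4$.

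Suppose now that $H$ is exceptional and $\delta_2^+(H)\ge\frac n2-1$, so that $D_1(H)\ge\frac n2$. If a vertex $v$ has exactly $\frac n2$ neighbors, then $N(u,v)=N(v)\setminus\{u\}$ for every $u\in N(v)$. Thus $v$ forms an edge with every pair of its neighbors.

Under (E1), each vertex of the given set has at most $\frac n2$ possible neighbors, namely its partner and the vertices outside the set. It is therefore adjacent to all of them, and $H$ is as in Construction~\ref{matching}. Under (E2), each vertex of the two given sets likewise has only $\frac n2$ possible neighbors, and $H$ is Construction~\ref{cliques}. Both constructions have $\delta_2^+(H)=\frac n2-1$ and no loose Hamiltonian cycle. This proves the classification, and shows that $h_3(n)=\frac n2$ for large $n\equiv2\pmod4$.
\end{proof}

\section{Conclusion}\label{conclusion}

The co-degree and positive co-degree thresholds for loose Hamiltonian cycles are the last and first terms of one sequence of conditions. The first term, which we have determined exactly, is a minimum degree condition on an ordinary graph.

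We have not removed the error terms from the conditions on $D_i(H)$ for $i\ge2$. In particular, Theorem~\ref{main3} does not contain the exact co-degree result of Czygrinow and Molla~\cite{CM}. It is natural to ask whether $D_1(H)\ge\frac n2+1$ and $\delta_2^+(H)\ge\frac n4$ force a loose Hamiltonian cycle for large even $n$. A proof would have to deal with $3$-graphs which are nearly extremal for both conditions at once, such as the complete $3$-partite $3$-graph with classes of sizes $\frac n2$, $\frac n4$, and $\frac n4$.

Our results require $n$ to be large, and it would be interesting to know the values of $h_3(n)$ for all even $n$. One could also seek degree sequence conditions for Hamiltonian $\ell$-cycles with $\ell\ge2$. There, consecutive edges share more than one vertex, so connectivity is no longer governed by the $2$-shadow alone.

\end{document}
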